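\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

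\begin{document}

\title[Annihilator varieties and adduced representations]
{Annihilator varieties and adduced representations for $\GL(n)$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gourevitch and Sahi proved that the partition describing the annihilator
variety of an irreducible unitary representation of $\GL_n(\R)$ lists the
depths of its successive adduced representations, and that the corresponding
degenerate Whittaker functional exists. We give a short proof of this theorem.
Its main step is an explicit formula that lifts annihilating elements through
Mackey induction. No dimension theory is needed, either for modules or for
orbits. The same argument applies to $\GL_n(\C)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The size of a unitary representation of a reductive group can be measured
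algebraically, by its annihilator in the enveloping algebra, or analytically,
by its restrictions to suitable subgroups. For $G_n=\GL(n,\R)$ the two kinds
of measurement agree. We shall compare three invariants of
$\pi\in\widehat{G_n}$, which are recalled in \S\ref{subsec:inv}:
\begin{enumerate}
\item its annihilator variety $\cV(\pi)$;
\item its spaces $Wh^*_\alpha(\pi)$ of degenerate Whittaker functionals;
\item its depth composition $DC(\pi)$.
\end{enumerate}
Our purpose is to give a simple proof of the main theorem of \cite{GS}.

\begin{introtheorem}[Gourevitch--Sahi]\label{thm:main}
Suppose that $\pi\in\widehat{G_n}$ has annihilator variety
$\overline{\cO_\lambda}$, where $\lambda$ is a partition of $n$. Then
\begin{enumerate}
\item $Wh^*_\lambda(\pi)\neq0$;
\item $DC(\pi)=\lambda$.
\end{enumerate}
\end{introtheorem}

The idea is to compare $DC(\pi)$ and $\lambda$ in the lexicographic order.
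This order can be tested by removing one row and one column of a matrix at a
time, which is also how Mackey theory computes $DC(\pi)$.

Apart from the results needed to define $\lambda$ and $DC(\pi)$, we use the
Poincar\'e--Birkhoff--Witt theorem and the fact that smooth vectors of an
induced representation are smooth functions. Nothing proved in \cite{GS} is
assumed.

\subsection{Notation}\label{subsec:not}

A \emph{composition} of $n$ is a sequence $\alpha=(\alpha_1,\dots,\alpha_r)$
of positive integers with sum $n$. It is a \emph{partition} if it is
nonincreasing. Throughout, $\leq$ denotes the \emph{lexicographic} order on
compositions of $n$, which is a total order. We write $\alpha^-$ for the
composition of $n-1$ obtained by subtracting $1$ from $\alpha_1$, and dropping
this part if it becomes $0$.

Gothic letters denote complexified Lie algebras. We identify
$\g_n=\gl_n(\C)$ with $\g_n^*$ by the trace form, and write $E_{jk}$ for the
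matrix units. We embed $G_{n-1}$ in the upper left corner of $G_n$. Let
$N_n\subset G_n$ be the upper unitriangular group, and let $P_n\subset G_n$ be
the mirabolic group, defined by the condition that the last row is
$(0,\dots,0,1)$. Then
\[
P_n=G_{n-1}\ltimes V_n,\qquad N_n=N_{n-1}\ltimes V_n,
\]
where $V_n\cong\R^{n-1}$ is the abelian group whose Lie algebra has basis
\[
x_j:=E_{jn},\qquad 1\leq j\leq n-1.
\]

For a composition $\alpha$ of $n$ define $\psi_\alpha\in\g_n^*$ by
\[
\psi_\alpha(E_{n-j,\,n-j+1})=\ii
\quad\text{if } 1\leq j\leq n-1 \text{ and }
j\notin\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots\},
\]
and by letting it vanish on all other matrix units. As a matrix, $\psi_\alpha$
is $\ii$ times a lower triangular Jordan matrix whose blocks, starting from
the lower right corner, have sizes $\alpha_1,\alpha_2,\dots$. Its
$\GL_n(\C)$-orbit is denoted by $\cO_\alpha$. For $n\geq2$ we have
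\begin{equation}\label{eq:psi}
\psi_\alpha|_{\g_{n-1}}=\psi_{\alpha^-},\qquad
\psi_\alpha(x_j)=0\ \ (j<n-1),\qquad
\psi_\alpha(x_{n-1})=
\begin{cases}0&\text{if }\alpha_1=1,\\ \ii&\text{if }\alpha_1>1.\end{cases}
\end{equation}

\subsection{Invariants of unitary representations}\label{subsec:inv}

If $\tau$ is a unitary representation of a Lie group $Q$, then $\tau^\infty$
is its space of smooth vectors. It is topologized by the seminorms
$f\mapsto\|\tau(u)f\|$, $u\in U(\fq)$.

\subsubsection{The annihilator variety}

Let $U_m(\fq)$ be the standard filtration of $U(\fq)$. For $u\in U_m(\fq)$,
let $\gr_m(u)\in S^m(\fq)$ be its class modulo $U_{m-1}(\fq)$, viewed as a
polynomial on $\fq^*$. For a $\fq$-module $M$ put
\[
\cV(M)=\{\xi\in\fq^*:\ \gr_m(u)(\xi)=0\text{ for all }m
\text{ and all }u\in U_m(\fq)\cap\Ann M\},
\]
and put $\cV(\tau)=\cV(\tau^\infty)$. For $\pi\in\widehat{G_n}$, the
$K$-finite vectors are analytic and dense in $\pi^\infty$, so using $K$-finite
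or analytic vectors gives the same variety. By \cite{BB,Jos}, $\cV(\pi)$ is
the closure of $\cO_\lambda$ for a unique partition $\lambda$.

\subsubsection{Degenerate Whittaker functionals}

The formula $\exp X\mapsto e^{\psi_\alpha(X)}$ defines a unitary character of
$N_n$, again denoted by $\psi_\alpha$. For $\pi\in\widehat{G_n}$, the space
$Wh^*_\alpha(\pi)$ consists of the continuous linear functionals $W$ on
$\pi^\infty$ such that $W\circ\pi(g)=\psi_\alpha(g)W$ for all $g\in N_n$.

\subsubsection{The adduced representation and the depth composition}

For a representation $\sigma$ of $G_{n-1}$, let $I_0\sigma$ be its extension
to $P_n$ that is trivial on $V_n$. For $n\geq2$, let $\chi$ be the character
$\exp(\sum b_jx_j)\mapsto e^{\ii b_{n-1}}$ of $V_n$. Its stabilizer in
$G_{n-1}$ is $P_{n-1}$, and for a unitary representation $\rho$ of $P_{n-1}$
we put
\[
I_1\rho=\Ind_{P_{n-1}\ltimes V_n}^{P_n}(\rho\otimes\chi)
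\qquad\text{(unitary induction)}.
\]
The definition of the depth, due to Sahi \cite{Sah}, rests on two facts.
\begin{enumerate}
\item[(a)] (Mackey \cite{Mac}.) For $n\geq2$, the maps $I_0$ and $I_1$
identify $\widehat{P_n}$ with the disjoint union of $\widehat{G_{n-1}}$ and
$\widehat{P_{n-1}}$.
\item[(b)] (Baruch \cite{Bar}.) Every $\pi\in\widehat{G_n}$ remains
irreducible on $P_n$.
\end{enumerate}
The groups $P_1$ and $G_0$ are trivial. By (a), each $\tau\in\widehat{P_n}$
equals $I_1^{d-1}I_0\sigma$ for a unique $d\geq1$ and a unique
$\sigma\in\widehat{G_{n-d}}$. When $\tau=\pi|_{P_n}$, one calls $d$ the
\emph{depth} of $\pi$ and $\sigma$ its \emph{adduced representation}. The
\emph{depth composition} is defined recursively by
\[
DC(\tau)=(d,DC(\sigma)),\qquad DC(\pi)=DC(\pi|_{P_n}),
\]
starting from the empty composition for $G_0$. Note that we have defined it
for $\widehat{P_n}$ as well as for $\widehat{G_n}$.

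We shall use the recursion in the following form. Let $n\geq2$,
$\tau\in\widehat{P_n}$ and $\beta=DC(\tau)$. Then there is
$\rho\in\widehat{P_{n-1}}$ with $DC(\rho)=\beta^-$ such that
\begin{equation}\label{eq:rec}
\begin{cases}
V_n\text{ acts trivially in }\tau,\text{ and }\rho=\tau|_{P_{n-1}},
&\text{if }\beta_1=1,\\
\tau=I_1\rho,&\text{if }\beta_1>1.
\end{cases}
\end{equation}

\subsection{Earlier works}

Kostant \cite{Kos} showed that a generic Whittaker functional exists exactly
when the annihilator variety is the whole nilpotent cone. Matumoto \cite{Mat}
showed, in general, that a character supporting a Whittaker functional lies in
the annihilator variety.

The proof of Theorem \ref{thm:main} in \cite{GS} constructs a functional of
type $DC(\pi)$ by evaluating induced functions at the identity, and deduces
$\cO_{DC(\pi)}\subset\cV(\pi)$ from Matumoto's theorem. We keep this half of
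the argument. Lemma \ref{lem:func} below is a variant of their construction,
and Lemma \ref{lem:mat} is a special case of Matumoto's theorem, included with
a proof by a standard weight argument.

The harder half of \cite{GS} is an upper bound for $\dim\cV(\pi)$. It uses a
pairing of analytic vectors with an algebraically induced module, the
Gabber--Joseph inequality, Vogan's formula for the Gelfand--Kirillov dimension
of a Harish-Chandra module, the generic injectivity of
$\cO_\lambda\to\fp_n^*$, and dimension formulas for nilpotent orbits. Here all
of this is replaced by Lemma \ref{lem:lex}.

Part (1) of the theorem was later extended to admissible representations in
\cite{GS2}, using Beilinson--Bernstein localization and nearby cycles, and to
generalized Whittaker models in \cite{GGS}. Derivatives of smooth
representations are developed in \cite{AGS,WZ}. The identification in
\cite{AGS} of the highest derivative with the adduced representation relies on
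\cite{GS} and on Vogan's classification. We are not aware of an earlier proof
of part (2) that is independent of \cite{GS}.

Our proof of Lemma \ref{lem:lex} has classical antecedents. The lifting
formula in \S\ref{subsec:lex} is a denominator-free form of the device of
splitting a Weyl algebra off a localized enveloping algebra; see \cite{GK} and
\cite[Ch.~4]{Dix}. Its geometric counterpart is the recursive description of
the coadjoint orbits of $P_n$, for which see \cite[\S2]{Zha}, following Liu
and Yu. The lexicographic order is suggested by the $p$-adic theory
\cite[\S8]{Zel}, where one takes the highest nonzero derivative repeatedly.

\subsection{Structure of the paper}

Section \ref{sec:prel} collects standard facts. In Section \ref{sec:proof} we
deduce Theorem \ref{thm:main} from three lemmas and then prove them. Section
\ref{sec:complex} gives the changes needed for $\GL_n(\C)$.

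\section{Preliminaries}\label{sec:prel}

\subsection{Nilpotent orbits}

\begin{lemma}\label{lem:rank}
Let $\alpha$ be a composition and $\lambda$ a partition of $n$. If
$\psi_\alpha\in\overline{\cO_\lambda}$, then $\alpha\leq\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\alpha>\lambda$. Let $j$ be the first index at which they
differ, and put $k=\lambda_j<\alpha_j$. Then
\[
\rk\psi_\alpha^k=\sum_l\max(\alpha_l-k,0)>\sum_{l<j}(\lambda_l-k)
=\rk\psi_\lambda^k .
\]
But the closed condition $\rk X^k\leq\rk\psi_\lambda^k$ holds on
$\cO_\lambda$, and hence on its closure.
\end{proof}

\subsection{Restriction and twisting}\label{subsec:res}

Let $\tau$ be a unitary representation of $Q$ and let $H\subset Q$ be a closed
subgroup. There is a continuous inclusion
$\tau^\infty\subset(\tau|_H)^\infty$. An element of $U(\fh)$ that kills the
larger space kills the smaller one, so
\begin{equation}\label{eq:res}
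\xi\in\cV(\tau)\ \Longrightarrow\ \xi|_{\fh}\in\cV(\tau|_H).
\end{equation}
Twisting a $\fq$-module by a character $c$ does not change its annihilator
variety, since the automorphism $X\mapsto X+c(X)$ of $U(\fq)$ preserves the
filtration and all the symbols $\gr_m$.

\subsection{Unitary induction and smooth vectors}\label{subsec:ind}

Let $n\geq2$, let $\rho$ be a unitary representation of $P_{n-1}$, and put
\[
\tau=I_1\rho,\qquad H=P_{n-1}\ltimes V_n,\qquad
\tilde\rho=(|\det|^{1/2}\rho)\otimes\chi .
\]
Then $\tau$ acts by right translation on a Hilbert space of functions $f$ on
$P_n$, with values in the space of $\rho$, that satisfy
$f(hg)=\tilde\rho(h)f(g)$ for $h\in H$. We need the following case of a
Sobolev embedding theorem valid for all unitarily induced representations of
Lie groups.

\begin{theorem}[Poulsen {\cite[\S5]{Pou}}]
Every $f\in\tau^\infty$ is a smooth function on $P_n$, and $f\mapsto f(e)$ is
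a continuous map from $\tau^\infty$ to the Hilbert space of $\rho$.
\end{theorem}

Since $\tilde\rho(h)f(e)=f(h)$ is smooth in $h\in H$, we have
$f(e)\in\rho^\infty$. Evaluation at $e$ intertwines $\tau|_H$ with
$\tilde\rho$, so $(\tau(u)f)(e)=\tilde\rho(u)f(e)$ for $u\in U(\fh)$. In
particular it is continuous as a map $\tau^\infty\to\rho^\infty$. Replacing
$f$ by $\tau(g)f$ gives
\begin{equation}\label{eq:ev}
\bigl(\tau(\Ad(g)^{-1}u)f\bigr)(g)=\tilde\rho(u)f(g),
\qquad g\in P_n,\ u\in U(\fh).
\end{equation}
If $g\in G_{n-1}$ has last row $(a_1,\dots,a_{n-1})$, then
$\Ad(g)x_j=\sum_l g_{lj}x_l$ acts in $\tilde\rho$ by the scalar $\ii a_j$.
Thus \eqref{eq:ev} gives
\begin{equation}\label{eq:mult}
(\tau(x_j)f)(g)=\ii a_j\,f(g).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\setcounter{subsubsection}{0}

The theorem follows from three lemmas, whose proofs occupy the rest of this
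section.

\begin{lemma}\label{lem:func}
Let $\tau\in\widehat{P_n}$ and $\beta=DC(\tau)$. There is a continuous
$(N_n,\psi_\beta)$-equivariant functional on $\tau^\infty$ whose restriction
to every nonzero $P_n$-invariant subspace, closed or not, is nonzero.
\end{lemma}

\begin{lemma}\label{lem:mat}
Let $M$ be a $\g_n$-module and $\beta$ a composition of $n$. If $M$ has a
nonzero $(\fn_n,\psi_\beta)$-equivariant functional, then
$\psi_\beta\in\cV(M)$.
\end{lemma}

\begin{lemma}\label{lem:lex}
Let $\tau\in\widehat{P_n}$ and let $\alpha$ be a composition of $n$. If
$\psi_\alpha|_{\fp_n}\in\cV(\tau)$, then $\alpha\leq DC(\tau)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\tau=\pi|_{P_n}$ and $\beta=DC(\pi)=DC(\tau)$. The space $\pi^\infty$ is
a nonzero $P_n$-invariant subspace of $\tau^\infty$, and the inclusion is
continuous. Hence $Wh^*_\beta(\pi)\neq0$ by Lemma \ref{lem:func}. Lemma
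\ref{lem:mat} then gives $\psi_\beta\in\cV(\pi)=\overline{\cO_\lambda}$, so
$\beta\leq\lambda$ by Lemma \ref{lem:rank}.

Conversely, $\psi_\lambda\in\cV(\pi)$, so $\psi_\lambda|_{\fp_n}\in\cV(\tau)$
by \eqref{eq:res}, and $\lambda\leq\beta$ by Lemma \ref{lem:lex}. Therefore
$\beta=\lambda$, which proves both assertions.
\end{proof}

\subsection{Proof of Lemma \ref{lem:func}}

We use induction on $n$, the case $n=1$ being trivial. For $n\geq2$ take
$\rho$ as in \eqref{eq:rec}. Let $T\colon\tau^\infty\to\rho^\infty$ be the
inclusion if $\beta_1=1$, and evaluation at $e$ if $\beta_1>1$. In both cases
$T$ is continuous and commutes with $P_{n-1}$ up to a power of $|\det|$. By
\eqref{eq:psi}, it also satisfies $T\circ\tau(v)=\psi_\beta(v)T$ for
$v\in V_n$.

Let $W'$ be the functional on $\rho^\infty$ given by induction. Since
$\det=1$ on $N_{n-1}$, the functional $W=W'\circ T$ is
$(N_n,\psi_\beta)$-equivariant by \eqref{eq:psi}. Let $Z\subset\tau^\infty$ be
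a nonzero $P_n$-invariant subspace. Then $T(Z)\neq0$: this is clear if
$\beta_1=1$, and follows from $f(g)=T(\tau(g)f)$ if $\beta_1>1$. As $T(Z)$ is
$P_{n-1}$-invariant, $W(Z)=W'(T(Z))\neq0$. \qed

\subsection{Proof of Lemma \ref{lem:mat}}

Let $W$ be the functional and write $\psi=\psi_\beta$. Give $E_{jk}$ the
\emph{height} $k-j$, so that $\psi$ vanishes on matrix units of height other
than $1$. The resulting grading of $U(\g_n)$ is by eigenvalues of $\ad h$,
where $h=\operatorname{diag}(n,\dots,1)$. Since $\Ann M$ is a two-sided ideal,
$U_m(\g_n)\cap\Ann M$ is stable under $\ad h$. It is therefore enough to prove
$\gr_m(u)(\psi)=0$ for an element $u$ of this space that is homogeneous for
the height. This is automatic unless the height of $u$ is $m$.

In that case, expand $u$ in PBW monomials in the matrix units, with heights
nonincreasing from left to right. Each monomial $y$ that occurs has at most
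$m$ factors and total height $m$. We claim that
\[
W\circ y=\gr_m(y)(\psi)\,W .
\]
If the leftmost factor has height at least $2$, both sides vanish. Otherwise
all factors have height at most $1$. There must then be exactly $m$ of them,
all of height $1$, and the claim is the equivariance of $W$. Summing over the
monomials gives $0=W\circ u=\gr_m(u)(\psi)W$. Hence $\gr_m(u)(\psi)=0$. \qed

\subsection{Proof of Lemma \ref{lem:lex}}\label{subsec:lex}

The key point is the following statement about a single Mackey induction.

\begin{proposition}\label{prop:lift}
Let $n\geq2$, let $\rho$ be a unitary representation of $P_{n-1}$, and let
$\tau=I_1\rho$. Suppose that $\xi\in\cV(\tau)$ satisfies $\xi(x_j)=0$ for
$j<n-1$ and $\xi(x_{n-1})\neq0$. Then $\xi|_{\fp_{n-1}}\in\cV(\rho)$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{subsec:ind}. Let $u\in U_m(\fp_{n-1})$ satisfy
$\tilde\rho(u)=0$ on $\rho^\infty$. Since twisting does not affect
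$\cV(\rho)$, it suffices to show that $\gr_m(u)(\xi)=0$. We do this by lifting
$u$ to an element $\hat u$ of $\Ann\tau^\infty$.

For $a=(a_1,\dots,a_{n-1})\in\R^{n-1}$ with $a_{n-1}\neq0$, put
\[
g_a=a_{n-1}(1+Y_a)\in G_{n-1},\qquad
Y_a=\sum_{j<n-1}\frac{a_j}{a_{n-1}}\,E_{n-1,j}.
\]
The matrix $g_a$ has last row $a$. Since the cosets $P_{n-1}g$ in $G_{n-1}$
are classified by the last row of $g$, the union of the cosets $Hg_a$ is dense
in $P_n$.

As $Y_a^2=0$, we have $\Ad(g_a)^{-1}X=(1-Y_a)X(1+Y_a)$ for $X\in\g_{n-1}$.
Hence $\Ad(g_a)^{-1}u$ is a polynomial of degree at most $2m$ in the ratios
$a_j/a_{n-1}$. In multi-index notation,
\begin{equation}\label{eq:poly}
a_{n-1}^{2m}\,\Ad(g_a)^{-1}u=\sum_{|k|=2m}a^k\,u_k,
\qquad u_k\in U_m(\g_{n-1}).
\end{equation}
Taking $a=(0,\dots,0,1)$ shows that $u_{(0,\dots,0,2m)}=u$. Now substitute the
commuting elements $x_j$ for the variables $a_j$, and define
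\[
\hat u=\sum_{|k|=2m}x^k\,u_k\ \in U_{3m}(\fp_n).
\]
For $f\in\tau^\infty$, formulas \eqref{eq:mult}, \eqref{eq:poly} and
\eqref{eq:ev} give in turn
\begin{align*}
(\tau(\hat u)f)(g_a)
&=\sum_{|k|=2m}(\ii a)^k\,(\tau(u_k)f)(g_a)\\
&=(\ii a_{n-1})^{2m}\bigl(\tau(\Ad(g_a)^{-1}u)f\bigr)(g_a)
=(\ii a_{n-1})^{2m}\,\tilde\rho(u)f(g_a)=0 .
\end{align*}
The continuous function $\tau(\hat u)f$ thus vanishes on every coset $Hg_a$,
so it is zero. This proves that $\hat u\in\Ann\tau^\infty$. Since
$\xi\in\cV(\tau)$ and $\xi(x_j)=0$ for $j<n-1$, we obtain
\[
0=\gr_{3m}(\hat u)(\xi)=\sum_{|k|=2m}\xi(x)^k\,\gr_m(u_k)(\xi)
=\xi(x_{n-1})^{2m}\,\gr_m(u)(\xi).
\]
As $\xi(x_{n-1})\neq0$, it follows that $\gr_m(u)(\xi)=0$.
\end{proof}

\begin{example*}
If $n=3$ and $\rho$ is a character of $P_2$, one can take $u=E_{12}$. Then
$\hat u=x_2^2E_{12}+x_1x_2(E_{11}-E_{22})-x_1^2E_{21}$.
\end{example*}

\begin{proof}[Proof of Lemma \ref{lem:lex}]
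We use induction on $n$. There is only one composition of $1$, so let
$n\geq2$. Put $\beta=DC(\tau)$ and take $\rho$ as in \eqref{eq:rec}. If
$\alpha_1=1<\beta_1$, then $\alpha<\beta$ and we are done. Two cases remain;
in both we use \eqref{eq:psi}.
\begin{itemize}
\item Suppose that $\beta_1=1$. Then $x_{n-1}$ kills $\tau^\infty$, so
$\psi_\alpha(x_{n-1})=0$, that is, $\alpha_1=1$. By \eqref{eq:res},
$\psi_{\alpha^-}|_{\fp_{n-1}}\in\cV(\rho)$.
\item Suppose that $\beta_1>1$ and $\alpha_1>1$. Then
$\psi_{\alpha^-}|_{\fp_{n-1}}\in\cV(\rho)$ by Proposition \ref{prop:lift}.
\end{itemize}
In either case, induction gives $\alpha^-\leq DC(\rho)=\beta^-$. Since
$\alpha_1$ and $\beta_1$ are both equal to $1$ or both greater than $1$, this
implies $\alpha\leq\beta$.
\end{proof}

\section{The complex case}\label{sec:complex}

For $G_n=\GL(n,\C)$ we have $\g_n=\gl_n(\C)\oplus\gl_n(\C)$, with the real Lie
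algebra embedded by $X\mapsto(X,\bar X)$. Replace $\psi_\alpha$ by
$(\psi_\alpha,\psi_\alpha)$ and $\cO_\alpha$ by
$\cO_\alpha\times\cO_\alpha$, and let $\chi$ take the value
$e^{\ii(b_{n-1}+\bar b_{n-1})}$. Facts (a) and (b) of \S\ref{subsec:inv}
remain true \cite{Mac,Sah,Bar}. With these conventions Theorem \ref{thm:main}
holds as stated, and the proof changes only as follows.

Lemma \ref{lem:rank} is applied to the first summand. The twist in
$\tilde\rho$ becomes $|\det|$. In Lemma \ref{lem:mat} one uses the matrix
units of both summands, graded by $(h,h)$. Each $x_j$ has two copies $x_j'$
and $x_j''$, which act in \eqref{eq:mult} by $\ii a_j$ and $\ii\bar a_j$. The
hypothesis of Proposition \ref{prop:lift} is imposed on both copies, and
\eqref{eq:poly} becomes
\[
(a_{n-1}\bar a_{n-1})^{2m}\Ad(g_a)^{-1}u
=\sum_{|k|=|l|=2m}a^k\bar a^{\,l}\,u_{k,l},\qquad a\in\C^{n-1},\ a_{n-1}\neq0.
\]
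The same computation shows that
$\hat u=\sum(x')^k(x'')^l\,u_{k,l}\in U_{5m}(\fp_n)$ kills $\tau^\infty$, and
that
\[
\gr_{5m}(\hat u)(\xi)
=\xi(x'_{n-1})^{2m}\,\xi(x''_{n-1})^{2m}\,\gr_m(u)(\xi).
\]

\end{document}
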